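\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tM}{\widetilde M}
\newcommand{\tcM}{\widetilde{\mathcal M}}
\newcommand{\mM}{\mathfrak M}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemm}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

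\begin{document}
\title{Logarithmic spectral gaps and the global solvability of the Kirchhoff equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Kirchhoff equation is globally solvable for large data in a class which strictly contains the quasianalytic class, Manfrin's classes and Hirosawa's ultradifferentiable extension of them. It contains all data in $H^{3/2}\times H^{1/2}$ whose spectrum omits a sequence of intervals $[\rho_j,C\rho_j\log\rho_j)$ with $\rho_j\to\infty$, where $C$ depends only on the energy. Consequently, if each dyadic block of an arbitrary datum in $H^{3/2}\times H^{1/2}$ is kept or deleted by a fair coin toss, the solution is almost surely global. A variant of the condition gives global weak solutions in the energy space.
\end{abstract}

\section{Introduction}
This paper is about large global solutions of the Cauchy problem
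\begin{equation}\label{K}
\begin{cases}
\pa_t^2u-\left(1+\|\nabla u(t,\cdot)\|^2\right)\Delta u=0,\quad (t,x)\in(0,\infty)\times\R^n,\\
u(0,x)=u_0(x),\quad \pa_tu(0,x)=u_1(x),\quad x\in\R^n,
\end{cases}
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. Global existence for real analytic data goes back to Bernstein \cite{B}; see also \cite{AS}. The problem is locally well posed in $H^{3/2}\times H^{1/2}$ \cite{AP}, and small data with enough decay give global solutions \cite{GH,DS}. For general large data of Sobolev or Gevrey regularity, global existence is an open problem. (A solution was announced in the preprint \cite{MN}, but the subsequent paper \cite{GG22} still lists the question as open, and we make no use of that announcement.) Almost global solutions are studied in \cite{MR,GG23}. Recent work also treats the integrable Kirchhoff--Pohozaev nonlinearity \cite{CKV}, and blow-up for a forced equation with a specially designed nonlinearity \cite{GG26}.

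We recall the known classes of large non-analytic data for (\ref{K}). With $\hat u$ the unitary Fourier transform in $x$, set
\[
\cE(t,\xi):=\frac12\left(|\xi|^2|\hat u(t,\xi)|^2+|\pa_t\hat u(t,\xi)|^2\right).
\]
Data are always taken in $H^1\times L^2$.

\begin{Def}
The \emph{quasianalytic class} $\cQ$ consists of the data for which there is a nondecreasing function $\varphi\ge0$ with
\[
\int_1^\infty\frac{\varphi(r)}{r^2}\,dr=\infty,\qquad
\int_{\R^n}(1+|\xi|)e^{\varphi(|\xi|)}\cE(0,\xi)\,d\xi<\infty .
\]
For positive increasing functions $\cM$ and $\tcM$, the class $B(\cM,\tcM)$ consists of the data for which there are $\eta>0$ and $1\le\rho_j\to\infty$ with
\begin{equation}\label{oldG}
\sup_j\int_{|\xi|\ge\rho_j}\tcM\left(\frac{|\xi|}{\rho_j}\right)
\exp\left(\frac{\eta|\xi|}{\cM(|\xi|/\rho_j)}\right)\cE(0,\xi)\,d\xi<\infty .
\end{equation}
\emph{Manfrin's class} is $B^{(m)}_\Delta:=B(r^m,r^m)$. Following \cite{H14}, a positive sequence $\{M_k\}_{k\ge0}$ is called \emph{log convex} if $M_0=M_1=1$ and $M_k/(kM_{k-1})$ is nondecreasing. We put $\mM(r;\{M_k\}):=\sup_{k\ge1}r^k/M_k$ and
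\[
\cB_\Delta(\{M_k\},\{\tM_k\}):=B\big(\mM(\,\cdot\,;\{M_k\}),\mM(\,\cdot\,;\{\tM_k\})\big).
\]
\end{Def}

\begin{Thm}[Known results]\label{known}
Problem $(\ref{K})$ has a unique global solution if the data belong to one of the following classes:
\begin{itemize}
\item[(i)] $\cQ$ {\rm(Nishihara \cite{Ni}, Ghisi--Gobbino \cite{GG11});}
\item[(ii)] $B^{(m)}_\Delta$ with $m\ge2$ {\rm(Manfrin \cite{M02,M05}, Hirosawa \cite{H06});}
\item[(iii)] $\cB_\Delta(\{k!L_k\},\{L_k\})$ with $\{L_k\}$ log convex {\rm(Hirosawa \cite{H14}).}
\end{itemize}
It has a global weak solution in the energy space {\rm(Ghisi--Gobbino \cite{GG22})} if there are $r_j\to\infty$ such that
\begin{equation}\label{GGcond}
2j^2e^{jr_j}\int_{|\xi|>r_j}\cE(0,\xi)\,d\xi\le1\qquad(j\ge1).
\end{equation}
\end{Thm}

\begin{Rem}
Condition (\ref{oldG}) asks for an approximate gap in the spectrum, reaching from $\rho_j$ to the place where the exponential factor becomes of order one. In (ii) this place is $|\xi|\approx\rho_j^{m/(m-1)}$, and the data must lie in $H^{m/2+1}\times H^{m/2}$. In (iii) it is at least of order $\rho_j(\log\rho_j)^2$, and the data must be ultradifferentiable. Thus shorter gaps have so far been paid for by higher regularity. In the concluding remarks of \cite{H14} it is suggested that (iii) might hold for $\cB_\Delta(\{L_k\},\{L_k\})$.
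\end{Rem}

We show that no such payment is needed. In (\ref{oldG}) one may take $\cM(r)=re^{\de r}$ and $\tcM=1$, assuming only $H^{3/2}\times H^{1/2}$ regularity. Moreover, $\eta$ may be replaced by any sequence $\eta_j$ with divergent sum. The resulting condition covers (i)--(iii) at once and proves the improvement suggested in \cite{H14}. Its version for the energy space replaces the exponentially small tails in (\ref{GGcond}) by tails of size $O(1/\rho_j)$ behind a logarithmic gap.

As in \cite{M02,M05,H06,H14}, we split the frequencies at $\rho_j$ and use energies of high order. We do not, however, estimate higher time derivatives of the coefficient. We construct the energy as a holomorphic function on the phase space of the low frequencies, and the remaining frequencies enter through a single derivative. The construction combines the classical invariant of Ermakov and Lewis \cite{L} with Neishtadt's method of exponentially accurate averaging \cite{Ne}. A pigeonhole argument based on energy conservation then selects a good $j$. For weak solutions we also adapt the modified Hamiltonian for high frequencies from \cite{GG22}. The proofs do not rely on Theorem \ref{known}.

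\section{Preliminaries and main theorem}
\subsection{The classes of data}
For $\rho\ge1$, $\eta\ge0$ and $\de>0$ we put
\[
\Gamma(\rho,\eta,\de):=\int_{|\xi|\ge\rho}\exp\left(\eta\rho\,e^{-\de|\xi|/\rho}\right)\cE(0,\xi)\,d\xi .
\]

\begin{Def}
A sequence $\{(\rho_j,\eta_j)\}_{j\ge1}$ is \emph{admissible} if
\[
\rho_1\ge1,\qquad\rho_{j+1}\ge2\rho_j,\qquad\eta_j\ge0,\qquad\sum_{j}\eta_j=\infty .
\]
The class $\cK_\de$ consists of all $(u_0,u_1)\in H^{3/2}\times H^{1/2}$ such that
\[
\sup_j\Gamma(\rho_j,\eta_j,\de)<\infty
\]
for some admissible sequence. The class $\cK^0_\de$ consists of all $(u_0,u_1)\in H^1\times L^2$ such that
\[
\sup_j\eta_j\rho_j\,\Gamma(\rho_j,\eta_j,\de)<\infty
\]
for some admissible sequence. We also set $\cK:=\bigcap_{\de>0}\cK_\de$.
\end{Def}

These classes grow with $\de$ and are invariant under multiplication by constants. The next proposition compares them with the earlier ones. Its proof, and those of Corollaries \ref{gap}, \ref{random} and Proposition \ref{strict}, are in the Appendix.

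\begin{Prop}\label{incl}
Let $\{L_k\}$, $\{M_k\}$ and $\{\tM_k\}$ be log convex.
\begin{itemize}
\item[(i)] $\cQ\subset\cK$.
\item[(ii)] If $\tcM(r)\ge r$ for $r\ge1$ and $\log\cM(r)=o(r)$ as $r\to\infty$, then $B(\cM,\tcM)\subset\cK$. In particular $\cK$ contains every $B^{(m)}_\Delta$, and it contains $\cB_\Delta(\{M_k\},\{\tM_k\})$ whenever $M_k/(kM_{k-1})\to\infty$.
\item[(iii)] $\cK$ contains $\cB_\Delta(\{k!L_k\},\{L_k\})$ and $\cB_\Delta(\{L_k\},\{L_k\})$.
\item[(iv)] Data satisfying $(\ref{GGcond})$ belong to $\cK^0_\de$ for every $\de>0$.
\end{itemize}
\end{Prop}

\subsection{Main theorem}
We denote the energy of the data by $E_0$ and define $\de_*$ in terms of it:
\[
E_0:=\frac12\|u_1\|^2+\frac12\|\nabla u_0\|^2+\frac14\|\nabla u_0\|^4,\qquad
\de_*:=\frac1{400(1+2E_0)^2}.
\]

\begin{Thm}\label{main}
\begin{itemize}
\item[(i)] If $(u_0,u_1)\in\cK_{\de_*}$, in particular if $(u_0,u_1)\in\cK$, then $(\ref{K})$ has a unique solution
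\[
u\in C^0([0,\infty);H^{3/2})\cap C^1([0,\infty);H^{1/2}).
\]
For every $T>0$ there is a constant $C_T$ such that
\begin{equation}\label{persist}
\cE(t,\xi)\le C_T\,\cE(0,\xi)\qquad(0\le t\le T,\ \text{a.e. }\xi).
\end{equation}
\item[(ii)] If $(u_0,u_1)\in\cK^0_{\de_*}$, then $(\ref{K})$ has a weak solution
\[
u\in C^0([0,\infty);H^1)\cap C^1([0,\infty);L^2)
\]
whose energy equals $E_0$ for all $t\ge0$. The equation holds in $C^0([0,\infty);H^{-1})$.
\end{itemize}
\end{Thm}

\begin{Rem}
By (\ref{persist}), every Sobolev or ultradifferentiable norm that is finite at $t=0$ stays finite. Hence Theorem \ref{main} (i) and Proposition \ref{incl} (iii) contain the main theorem of \cite{H14}, including its regularity statement.
\end{Rem}

\begin{Cor}\label{gap}
Suppose that $\cE(0,\xi)=0$ for $\rho_j\le|\xi|<R_j$, where $\rho_j\to\infty$ and
\[
R_j\ge\de_*^{-1}\rho_j\log\rho_j .
\]
If $(u_0,u_1)\in H^{3/2}\times H^{1/2}$, the conclusion of Theorem \ref{main} {\rm(i)} holds. If instead
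$\sup_j\rho_j\int_{|\xi|\ge R_j}\cE(0,\xi)\,d\xi<\infty$, the conclusion of {\rm(ii)} holds. In particular, gaps with $R_j\ge\rho_j^{1/(2s)}$ give a global weak solution for data in $H^{1+s}\times H^s$, $0<s<1/2$.
\end{Cor}

\begin{Rem}
Smaller tails allow shorter gaps. Let $\rho_{j+1}\ge2\rho_j$ and $R_j\ge\rho_j\ge1$. Suppose that $\cE(0,\xi)=0$ for $\rho_j\le|\xi|<R_j$, and that $\tau_j:=\int_{|\xi|\ge R_j}\cE(0,\xi)\,d\xi\in(0,1)$. If $\eta_j$ is the $j$-th term of the series below, then $\Gamma(\rho_j,\eta_j,\de_*)\le1$. So data in $H^{3/2}\times H^{1/2}$ are global as soon as
\[
\sum_j\frac{e^{\de_*R_j/\rho_j}}{\rho_j}\log\frac1{\tau_j}=\infty .
\]
For $R_j=\rho_j=2^j$, when there is no gap, this is a Denjoy--Carleman type condition.
\end{Rem}

Logarithmic gaps are short enough to occur by chance. Let $D_k:=\{2^k\le|\xi|<2^{k+1}\}$ for $k\ge0$, and let $\chi_k$ be independent random variables, equal to $0$ or $1$ with probability $1/2$ each. The \emph{thinning} of $(u_0,u_1)$ is obtained by multiplying $\hat u_0$ and $\hat u_1$ by $\chi_k$ on $D_k$, for every $k$.

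\begin{Cor}\label{random}
For every $(u_0,u_1)\in H^{3/2}\times H^{1/2}$, the conclusion of Theorem \ref{main} {\rm(i)} holds almost surely for the thinning of $(u_0,u_1)$.
\end{Cor}

The same data show that Theorem \ref{main} goes strictly beyond Theorem \ref{known}.

\begin{Prop}\label{strict}
Suppose that $\int_{D_k}\cE(0,\xi)\,d\xi\ge\exp(-2^{\theta k})$ for some $\theta\in(0,1)$ and all large $k$. Then, almost surely, the thinning of $(u_0,u_1)$ satisfies none of the hypotheses of Theorem \ref{known}.
\end{Prop}

This assumption is compatible with Gevrey regularity of any order $s>1$. It is also compatible with data that lie in no Sobolev space better than $H^{3/2}\times H^{1/2}$.

\section{Estimates of a linearized problem}
\subsection{The equation for a single frequency}
Put $v:=|\xi|\hat u$ and $w:=\pa_t\hat u$, so that $\cE=(|v|^2+|w|^2)/2$. Then (\ref{K}) becomes
\begin{equation}\label{sys}
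\pa_tv=|\xi|w,\qquad\pa_tw=-\Phi(t)|\xi|v,\qquad\Phi(t):=1+\|v(t,\cdot)\|^2 .
\end{equation}
For fixed $\xi$ we regard this as a linear system with coefficient $\Phi$. Throughout this section $(v,w)$ is a solution of (\ref{sys}) supported in a bounded set of $\xi$, and $\La\ge1$ is a constant such that
\begin{equation}\label{bound}
\|v(t,\cdot)\|^2+\|w(t,\cdot)\|^2\le\La^2-1\qquad(t\ge0).
\end{equation}
We set $\de_0:=1/(200\La^4)$. Given $0<\rho<\infty$ and $\rho\le R\le\infty$, we define
\begin{gather*}
\ka(t):=2\int_{|\xi|<\rho}|\xi|\cE(t,\xi)\,d\xi,\qquad
b(t):=\int_{\rho\le|\xi|<R}|v|^2\,d\xi,\\
h(t):=\int_{|\xi|\ge R}|v|^2\,d\xi,\qquad c(t):=\Phi(t)-h(t).
\end{gather*}
The goal of the section is the following estimate.

\begin{Prop}\label{PropL}
There is a function $I(t,\xi)$, measurable in $\xi\ne0$ and $C^1$ in $t$, such that
\begin{equation}\label{equiv}
\frac2{3\La}\,\cE\le I\le6\La\,\cE
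\end{equation}
and
\begin{equation}\label{key}
\left|\pa_tI+\frac{2|\xi|h}{\sqrt c}\re(v\bar w)\right|
\le\left(12\ka\,e^{-\de_0|\xi|/\rho}+4|b'|+80\La\ka h\right)I .
\end{equation}
\end{Prop}

Take $R=\infty$ and put $F(t):=\int_{|\xi|\ge\rho}|\xi|\cE(t,\xi)\,d\xi$. Then $h=0$ and $|b'|\le2F$, so Gronwall's inequality gives
\begin{equation}\label{ampl}
\cE(t,\xi)\le9\La^2\,\cE(0,\xi)
\exp\left(12\,e^{-\de_0|\xi|/\rho}\int_0^t\ka(s)\,ds+8\int_0^tF(s)\,ds\right).
\end{equation}
The classical energy estimate has this form without the factor $e^{-\de_0|\xi|/\rho}$.

To prove Proposition \ref{PropL} we first reduce it to the approximate solution of a Riccati equation, and then solve that equation on the phase space of the low frequencies.

\subsection{Reduction to a Riccati equation}
\begin{Lemm}\label{riccati}
Let $\la>0$, let $\Phi(t)$ and $h(t)$ be real and continuous, and let $v'=\la w$, $w'=-\la\Phi v$. Let $p=\alpha+\ii\beta$ be a $C^1$ function with $\alpha>0$ and $\beta$ real. Put
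\[
\tilde w:=w+\beta v,\qquad I:=\alpha^{-1}|\tilde w|^2+\alpha|v|^2,\qquad
\Theta:=\la(p^2-\Phi+h)-\ii p'.
\]
Then
\[
\left|I'+\frac{2\la h}{\alpha}\re\big(v\overline{\tilde w}\big)\right|\le\frac{|\Theta|}{\alpha}\,I .
\]
\end{Lemm}
\begin{proof}
We have $v'=\la\tilde w-\la\beta v$ and $\tilde w'=\la\beta\tilde w+(\beta'-\la\Phi-\la\beta^2)v$. Hence
\[
\alpha I'=(2\la\alpha\beta-\alpha')\left(\alpha^{-1}|\tilde w|^2-\alpha|v|^2\right)
+\left(\beta'+\la(\alpha^2-\beta^2-\Phi)\right)2\re\big(v\overline{\tilde w}\big).
\]
The two coefficients are $\im\Theta$ and $\re\Theta-\la h$. The claim follows from the Cauchy--Schwarz inequality and the identity
$(\alpha^{-1}|\tilde w|^2-\alpha|v|^2)^2+4|v|^2|\tilde w|^2=I^2$.
\end{proof}

\subsection{Estimates on the phase space of the low frequencies}
Let $H_\rho:=L^2(\{|\xi|<\rho\};\C^2)$, with the complex bilinear form
\[
\langle f,g\rangle:=\int_{|\xi|<\rho}(f_1g_1+f_2g_2)\,d\xi .
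\]
We identify a scalar function $f$ with the real element $(\re f,\im f)$ of $H_\rho$. For $z=(v,w,b)\in H_\rho\times H_\rho\times\C$ we define the polynomial maps
\begin{gather*}
c(z):=1+\langle v,v\rangle+b,\\
X(z):=(|\xi|w,\,-c(z)|\xi|v,\,0),\qquad Y(z):=(0,\,-|\xi|v,\,0).
\end{gather*}
If $f$ is holomorphic on an open set, then so are its directional derivatives $Xf(z):=df(z)[X(z)]$ and $Yf(z):=df(z)[Y(z)]$.

Let $\Sigma$ be the set of real points with $b\ge0$ and $\|v\|^2+\|w\|^2+b\le\La^2-1$. For $z\in\Sigma$ we put $\ka(z):=\int_{|\xi|<\rho}|\xi|(|v|^2+|w|^2)\,d\xi$. Then $1\le c\le\La^2$ and $\ka<\La^2\rho$ on $\Sigma$. Square roots are always principal values.

\begin{Lemm}\label{phase}
For every $\la>0$ there is a function $P=P_\la$, holomorphic on an open set containing $\Sigma$, such that on $\Sigma$
\begin{gather}
|P-\sqrt c|\le\min\left\{\frac{4\ka}{\la},\frac1{50}\right\},\qquad
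|YP|\le2\ka,\qquad|\pa_bP|\le2,\label{P1}\\
\left|\la(P^2-c)-\ii XP\right|\le6\ka\,e^{-\de_0\la/\rho}.\label{P2}
\end{gather}
For fixed $z\in\Sigma$, the value $P_\la(z)$ is piecewise continuous in $\la$.
\end{Lemm}
\begin{proof}
Put $q_0:=c$ and $\Omega_0:=\{\re q_0>1/4\}$, and define recursively
\[
q_{k+1}:=c+\frac{\ii}{\la}X\sqrt{q_k}\quad\text{on }\Omega_k,\qquad
\Omega_{k+1}:=\{z\in\Omega_k\,;\,\re q_{k+1}>1/4\}.
\]
Since $\re\sqrt q>1/2$ when $\re q>1/4$, we have
\begin{equation}\label{sqrt}
|\sqrt q-\sqrt{q'}|\le|q-q'|\qquad(\re q,\ \re q'>1/4).
\end{equation}
Let $m$ be the integer part of $\de_0\la/\rho$, and set $P:=\sqrt{q_m}$ on $\Omega_m$. Each $q_k$ is a fixed algebraic expression in $1/\la$ and $c,Xc,\dots,X^kc$. This gives the last assertion once we know that $\Sigma\subset\Omega_m$.

\emph{Step 1: a norm adapted to the point.} Fix $z_0\in\Sigma$ and any $\ka_1$ with $\ka(z_0)<\ka_1\le\La^2\rho$. We use the equivalent norms
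\[
\|f\|_*:=\max\left\{\|f\|,\ \ka_1^{-1/2}\big\||\xi|^{1/2}f\big\|\right\},\qquad
\|z\|_*:=\max\{\|v\|_*,\|w\|_*,|b|\}.
\]
Let $U(s):=\{\|z-z_0\|_*<s\}$ and $d:=1/(16\La)$. On $U(d)$ we have $\|v\|_*,\|w\|_*\le\La+d$ and
\[
|c(z)-c(z_0)|\le2\La d+d^2+d<\tfrac14 .
\]
Since $\||\xi|f\|_*\le\rho\|f\|_*$, it follows that on $U(d)$
\[
\re c\ge\tfrac34,\qquad|c|\le\tfrac54\La^2,\qquad\|X(z)\|_*,\ \|Y(z)\|_*\le2\La^3\rho .
\]
Moreover $|Xc|=2|\langle v,|\xi|w\rangle|\le2\ka_1(1+d)^2$, and therefore
\begin{equation}\label{first}
|X\sqrt c|\le2\ka_1\quad\text{on }U(d).
\end{equation}
Suppose that $f$ is holomorphic and $|f|\le A$ on $U(s)$, and that $0<\sigma\le s\le d$. Cauchy's inequality on complex lines, such as $\zeta\mapsto z+\zeta X(z)$, gives
\begin{equation}\label{cauchy}
|Xf(z)|,\ |Yf(z)|\le\frac{2\La^3\rho A}{\sigma},\qquad|\pa_bf(z)|\le\frac A\sigma
\qquad(\|z-z_0\|_*\le s-\sigma).
\end{equation}
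As $P$ does not depend on $z_0$ or $\ka_1$, it suffices to show that $z_0\in\Omega_m$ and to prove (\ref{P1}) and (\ref{P2}) at $z_0$ with $\ka_1$ in place of $\ka$. We can then let $\ka_1\downarrow\ka(z_0)$.

If $m=0$, then $P=\sqrt c$, $YP=0$ and $|\pa_bP(z_0)|\le1/2$. Estimate (\ref{P2}) follows from (\ref{first}), because $\de_0\la/\rho<1$. From now on let $m\ge1$. Then $\rho/\la\le\de_0$, and so
\begin{equation}\label{small}
4\ka_1/\la\le4\La^2\de_0\le1/50 .
\end{equation}

\emph{Step 2: the iteration.} Put $s_k:=d(1-k/(2m))$. We claim that for $0\le k\le m$
\begin{equation}\label{ind}
U(s_k)\subset\Omega_k,\qquad|q_{k+1}-q_k|\le\frac{2\ka_1}{\la}e^{-k}\quad\text{on }U(s_k).
\end{equation}
For $k=0$ this is (\ref{first}). Let $1\le k\le m$, and assume (\ref{ind}) for all smaller indices. Summing these estimates, we get
\begin{equation}\label{qc}
|q_k-c|\le4\ka_1/\la\quad\text{on }U(s_{k-1}).
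\end{equation}
By (\ref{small}) this implies $U(s_{k-1})\subset\Omega_k$. Now
\[
q_{k+1}-q_k=\frac{\ii}{\la}X\left(\sqrt{q_k}-\sqrt{q_{k-1}}\right).
\]
We apply (\ref{sqrt}), and then (\ref{cauchy}) with $\sigma=d/(2m)$, to obtain on $U(s_k)$
\[
|q_{k+1}-q_k|\le\frac{64\La^4m\rho}{\la}\cdot\frac{2\ka_1}{\la}e^{-(k-1)} .
\]
Since $64\La^4m\rho/\la\le64/200<1/e$, this proves (\ref{ind}).

\emph{Step 3: the estimates for $P$.} We have $\la(P^2-c)-\ii XP=\la(q_m-q_{m+1})$. By (\ref{ind}), its modulus at $z_0$ is at most $2\ka_1e^{-m}\le6\ka_1e^{-\de_0\la/\rho}$, which is (\ref{P2}).

By (\ref{qc}) and (\ref{sqrt}), $|P-\sqrt c|\le4\ka_1/\la$ on $U(d/2)$. With (\ref{small}) this gives the first estimate in (\ref{P1}). Finally we apply (\ref{cauchy}) to $P-\sqrt c$ with $s=\sigma=d/2$. Since $Y\sqrt c=0$, we find
\[
|YP(z_0)|\le\frac{256\La^4\rho}{\la}\,\ka_1\le2\ka_1,\qquad
|\pa_bP(z_0)|\le\frac12+128\La^3\de_0\le2 .\qedhere
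\]
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{PropL}}
Let $z(t)$ consist of the restrictions of $v(t,\cdot)$ and $w(t,\cdot)$ to $\{|\xi|<\rho\}$, together with the number $b(t)$. By (\ref{bound}), $z(t)\in\Sigma$. We have $c(z(t))=c(t)$ and $\ka(z(t))=\ka(t)$, and (\ref{sys}) gives
\[
z'=X(z)+h\,Y(z)+(0,0,b').
\]
Fix $\xi\ne0$ and put $\la:=|\xi|$. We define $I(t,\xi)$ as in Lemma \ref{riccati}, with $p(t):=P_\la(z(t))$. By (\ref{P1}),
\[
\tfrac{49}{50}\le\alpha\le\La+\tfrac1{50},\qquad|\beta|\le\tfrac1{50}.
\]
As a Hermitian form in $(v,w)$, $I$ has determinant $1$ and trace $\alpha+(1+\beta^2)/\alpha\le3\La$. Its eigenvalues therefore lie in $[1/(3\La),3\La]$, which proves (\ref{equiv}).

By the chain rule,
\[
\Theta=\la(P^2-c)-\ii XP-\ii h\,YP-\ii b'\pa_bP .
\]
Thus Lemma \ref{phase} gives
\[
|\Theta|/\alpha\le12\ka e^{-\de_0\la/\rho}+4\ka h+4|b'| .
\]
It also gives $|\alpha^{-1}-c^{-1/2}|\le8\ka/\la$ and $|\beta|/\alpha\le8\ka/\la$, whence
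\[
\left|\frac{2\la h}{\alpha}\re\big(v\overline{\tilde w}\big)-\frac{2\la h}{\sqrt c}\re(v\bar w)\right|
\le16\ka h\left(|v||w|+|v|^2\right)\le48\ka h\,\cE\le72\La\ka h\,I .
\]
Estimate (\ref{key}) now follows from Lemma \ref{riccati}.\qed

\section{Proof of the main theorem}
\subsection{Energy conservation and approximate solutions}
Let $\La:=\sqrt{1+2E_0}$, so that $\de_0=2\de_*$. For $l=1,2,\dots$ we cut the data off to $\{|\xi|<l\}$. Then (\ref{sys}) is an ordinary differential equation in a Hilbert space, with a polynomial vector field. It conserves
\[
\tfrac12\|w\|^2+\tfrac12\|v\|^2+\tfrac14\|v\|^4 ,
\]
and this quantity is at most $E_0$. Hence the solution $(v_l,w_l)$ is global and satisfies (\ref{bound}). We write $\cE_l$ and $\Phi_l$ for the associated functions. Then
\[
\cE_l(0,\xi)\le\cE(0,\xi),\qquad\int_{\R^n}\cE_l(t,\xi)\,d\xi\le E_0,\qquad1\le\Phi_l\le\La^2 .
\]

\begin{Lemm}\label{compact}
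Suppose that for every $T>0$
\begin{equation}\label{tight}
\lim_{r\to\infty}\ \sup_l\ \sup_{0\le t\le T}\int_{|\xi|\ge r}\cE_l(t,\xi)\,d\xi=0 .
\end{equation}
Then a subsequence of $(v_l,w_l)$ converges in $C^0([0,T];L^2\times L^2)$ for every $T$, and also for a.e. fixed $\xi$. The limit yields a solution as in Theorem \ref{main} {\rm(ii)}.
\end{Lemm}
\begin{proof}
The function $\int_{|\xi|<r}|v_l|^2\,d\xi$ has Lipschitz constant at most $2rE_0$. By (\ref{tight}), the $\Phi_l$ are therefore equicontinuous on each $[0,T]$. So a subsequence converges locally uniformly to a continuous function $\Phi$.

For each $\xi$, let $(v,w)$ solve the linear system in (\ref{sys}) with this coefficient and with the original data. For $|\xi|<r\le l$ and $t\le T$, Gronwall's inequality gives
\[
|v_l-v|+|w_l-w|\le C_{r,T}\,\cE(0,\xi)^{1/2}\sup_{[0,T]}|\Phi_l-\Phi| .
\]
Together with (\ref{tight}) this proves the convergence. It follows that $\Phi=1+\|v\|^2$ and that the energy of $(v,w)$ equals $E_0$. The function defined by $\hat u(t):=\hat u_0+\int_0^tw(s)\,ds$ satisfies $|\xi|\hat u=v$, and it is the required solution.
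\end{proof}

\subsection{Choice of the splitting frequency}
Let $\{(\rho_j,\eta_j)\}$ be the admissible sequence given by the hypothesis of (i) or (ii). We replace $\eta_j$ by $\min\{\eta_j,1\}$, and we discard the indices with $\eta_j<\rho_j^{-1/4}$. Since $\sum\rho_j^{-1/4}<\infty$, the new sequence is admissible, and the hypothesis is preserved. We put
\[
N_j:=\eta_j\rho_j,\qquad R_j:=\de_0^{-1}\rho_j\log N_j,\qquad\Gamma_j:=\Gamma(\rho_j,\eta_j,\de_*).
\]
Then
\begin{equation}\label{sizes}
\rho_j^{3/4}\le N_j\le\rho_j,\qquad R_j/N_j\le\de_0^{-1}\rho_j^{1/4}\log\rho_j .
\end{equation}
After discarding finitely many more indices, we have $R_j\ge\rho_j$. We denote by $\ka_{l,j}$ the function $\ka$ of Section 3 for the solution $(v_l,w_l)$ and $\rho=\rho_j$.

\begin{Lemm}\label{pigeon}
For all $T,\ve>0$ and $J\ge1$ there is $J'\ge J$ with the following property. For each $l$, some $j\in[J,J']$ satisfies
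\begin{equation}\label{good}
\int_0^T\ka_{l,j}(t)\,dt\le\ve N_j .
\end{equation}
\end{Lemm}
\begin{proof}
Since $\rho_{j+1}\ge2\rho_j$, we have $\sum_{j:\,\rho_j>|\xi|}|\xi|/\rho_j\le2$ for every $\xi$. Hence
\[
\sum_j\frac1{\rho_j}\int_0^T\ka_{l,j}(t)\,dt\le4\int_0^T\!\!\int_{\R^n}\cE_l(t,\xi)\,d\xi\,dt\le4E_0T .
\]
It suffices to choose $J'$ with $\ve\sum_{j=J}^{J'}\eta_j>4E_0T$.
\end{proof}

If (\ref{good}) holds with $\ve\le1/24$, then for $t\le T$
\begin{equation}\label{W}
\exp\left(12e^{-\de_0|\xi|/\rho_j}\int_0^t\ka_{l,j}(s)\,ds\right)\le W_j(\xi):=\exp\left(\tfrac12N_je^{-\de_0|\xi|/\rho_j}\right).
\end{equation}

\begin{Lemm}\label{weight}
We have $W_j(\xi)\le2$ for $|\xi|\ge R_j$, and
\[
\int_{\rho_j\le|\xi|<R_j}W_j(\xi)\,\cE(0,\xi)\,d\xi\le e^{-\sqrt{N_j}/2}\,\Gamma_j .
\]
\end{Lemm}
\begin{proof}
The first claim follows from $e^{-\de_0R_j/\rho_j}=1/N_j$. For $|\xi|<R_j$ put $a:=N_je^{-\de_*|\xi|/\rho_j}$. Since $\de_*=\de_0/2$, we have $a\ge\sqrt{N_j}$. Thus $W_j\le e^{a/2}\le e^{-\sqrt{N_j}/2}e^a$, and $e^a$ is the weight in $\Gamma_j$.
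\end{proof}

\subsection{Solutions in $H^{3/2}\times H^{1/2}$}
We prove Theorem \ref{main} (i). The $\Gamma_j$ are bounded and $|\xi|\cE(0,\xi)$ is integrable. So Lemma \ref{weight} and (\ref{sizes}) give, as $j\to\infty$,
\[
\gamma_j:=\int_{|\xi|\ge\rho_j}|\xi|W_j\,\cE(0,\xi)\,d\xi
\le R_je^{-\sqrt{N_j}/2}\Gamma_j+2\int_{|\xi|\ge R_j}|\xi|\cE(0,\xi)\,d\xi\to0 .
\]
Fix $T>0$, and choose $J$ such that $9\La^2e^{8T}\gamma_j<1$ for all $j\ge J$. Let $J'$ be given by Lemma \ref{pigeon} with $\ve=1/24$.

For given $l$, take $j\in[J,J']$ satisfying (\ref{good}), and put $F(t):=\int_{|\xi|\ge\rho_j}|\xi|\cE_l(t,\xi)\,d\xi$. By (\ref{ampl}) and (\ref{W}),
\[
F(t)\le9\La^2\gamma_j\exp\left(8\int_0^tF(s)\,ds\right)\qquad(0\le t\le T).
\]
Hence $F(0)<1$, and the continuous function $F$ cannot reach $1$ in $[0,T]$. We conclude that
\[
\int_{\R^n}|\xi|\cE_l(t,\xi)\,d\xi\le A_T:=\rho_{J'}E_0+1\qquad(0\le t\le T),
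\]
where $A_T$ does not depend on $l$. This implies (\ref{tight}), so Lemma \ref{compact} provides a global solution.

It also implies $|\Phi_l'|\le2A_T$ on $[0,T]$. From $\pa_t(\Phi_l|v_l|^2+|w_l|^2)=\Phi_l'|v_l|^2$ we get
\[
\cE_l(t,\xi)\le\La^2e^{2TA_T}\cE(0,\xi).
\]
Passing to the limit we obtain (\ref{persist}). The asserted regularity of $u$ then follows by dominated convergence.

Uniqueness in this class is well known, and we recall the argument. Let $(v,w)$ and $(v^*,w^*)$ be two solutions, with coefficients $\Phi,\Phi^*\in C^1$, and put
\[
D(t):=\int_{\R^n}\frac{\Phi|v-v^*|^2+|w-w^*|^2}{1+|\xi|}\,d\xi .
\]
Then
\begin{gather*}
D'\le|\Phi'|D+2|\Phi-\Phi^*|\,\big\||\xi|^{1/2}v^*\big\|\sqrt D,\\
|\Phi-\Phi^*|\le\big\|(1+|\xi|)^{1/2}(v+v^*)\big\|\sqrt D .
\end{gather*}
Thus $D'\le CD$ on bounded intervals, and $D\equiv0$.\qed

\subsection{Solutions in the energy space}
We prove Theorem \ref{main} (ii). Let $K\ge1$ be such that $\Gamma_j\le K/N_j$ for all $j$, and fix $T>0$. Suppose that $l$ and $j$ satisfy (\ref{good}) with some $\ve\le1/24$. We omit these indices, apply Proposition \ref{PropL} with $\rho=\rho_j$ and $R=R_j$, and put
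\[
S_1(t):=\int_{\rho\le|\xi|<R}\cE_l(t,\xi)\,d\xi,\qquad S_2(t):=\int_{|\xi|\ge R}\cE_l(t,\xi)\,d\xi .
\]
Then
\[
|b'|\le2RS_1,\qquad h\le2S_2\le\La^2,\qquad\ka\le\La^2R,\qquad|c'|\le\ka+|b'| .
\]
Below, $C$ and $C_1\ge1$ denote constants depending only on $\La$.

\emph{The frequencies $\rho\le|\xi|<R$.} Here $|\xi|h|v||w|\le CRS_2I$, so (\ref{key}) gives
\[
\pa_tI\le\left(12\ka e^{-\de_0|\xi|/\rho}+CR(S_1+S_2)\right)I .
\]
By (\ref{equiv}), (\ref{W}) and Lemma \ref{weight}, we obtain for $t\le T$
\begin{equation}\label{S1}
S_1(t)\le\frac{C_1K}{N}\,e^{-\sqrt N/2}\exp\left(C_1R\int_0^t(S_1+S_2)\,ds\right).
\end{equation}

\emph{The frequencies $|\xi|\ge R$.} Here we cannot estimate the second term on the left of (\ref{key}) for each $\xi$ separately. Its integral over $\{|\xi|\ge R\}$, however, equals $hh'/\sqrt c$. We therefore consider
\[
\mathcal I(t):=\int_{|\xi|\ge R}I(t,\xi)\,d\xi+\frac{h^2}{2\sqrt c},
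\]
which satisfies $C^{-1}S_2\le\mathcal I\le CS_2$. We may differentiate under the integral, because the support in $\xi$ is bounded and (\ref{key}) dominates $\pa_tI$. The terms $hh'/\sqrt c$ cancel, and $e^{-\de_0|\xi|/\rho}\le1/N$ on this region. Hence
\[
\mathcal I'\le\left(\frac{12\ka}N+4|b'|+80\La\ka h\right)\mathcal I+\frac{|c'|h^2}{4c^{3/2}}
\le C\left(\frac\ka N+RS_1+\ka S_2\right)\mathcal I .
\]
Since $S_2(0)\le\Gamma_j\le K/N$, it follows that
\begin{equation}\label{S2}
S_2(t)\le\frac{C_1K}N\exp\left(C_1\int_0^t\left(\frac\ka N+RS_1+\ka S_2\right)ds\right).
\end{equation}

\emph{Continuity argument.} Put $A:=21C_1K$ and $\ve:=1/(24C_1A)$. By (\ref{sizes}), $\sqrt{N_j}\ge\rho_j^{3/8}$ grows faster than $R_j/N_j$. So if $J$ is large enough, then for all $j\ge J$
\begin{equation}\label{Jlarge}
\frac{C_1K}{N_j}\exp\left(-\frac{\sqrt{N_j}}2+1+\frac{C_1ATR_j}{N_j}\right)<\frac1{C_1TR_j}.
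\end{equation}
Fix such a $J$, let $J'$ be given by Lemma \ref{pigeon}, and for each $l$ choose $j\in[J,J']$ with (\ref{good}). We claim that on $[0,T]$
\begin{equation}\label{boot}
S_1(t)<\frac1{C_1TR},\qquad S_2(t)<\frac AN .
\end{equation}
Suppose that (\ref{boot}) holds on $[0,t)$, where $0\le t\le T$. Then (\ref{S1}) and (\ref{Jlarge}) give the first inequality at time $t$. The exponent in (\ref{S2}) is at most $C_1\ve+1+C_1\ve A\le3$, and $e^3<21$. This gives the second inequality at time $t$. The claim follows by continuity.

Since $J\le j\le J'$, we deduce from (\ref{boot}) and (\ref{sizes}) that
\[
\sup_l\ \sup_{0\le t\le T}\int_{|\xi|\ge\rho_{J'}}\cE_l(t,\xi)\,d\xi\le\frac1{C_1T\rho_J}+\frac A{\rho_J^{3/4}} .
\]
As $J$ can be arbitrarily large, (\ref{tight}) holds, and Lemma \ref{compact} completes the proof.\qed

\subsection{Concluding remarks}
\begin{itemize}
\item We used only that $\sqrt{-\Delta}$ is a nonnegative multiplication operator. By the spectral theorem, Theorem \ref{main} and Corollary \ref{gap} hold with the same proofs for $u''+(1+\|\mathcal A^{1/2}u\|^2)\mathcal Au=0$, where $\mathcal A\ge0$ is self-adjoint. This includes the periodic problem and the Dirichlet problem.
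\item Lemma \ref{phase} uses the analyticity of the nonlinearity, whereas \cite{GG11,GG22} allow locally Lipschitz nonlinearities. Our comparison with those papers concerns equation (\ref{K}).
\item We do not claim uniqueness in Theorem \ref{main} (ii), nor that the size $\rho\log\rho$ of the gaps is optimal. Global solvability for arbitrary data in $H^{3/2}\times H^{1/2}$ is not settled by this paper.
\end{itemize}

\section{Appendix}
\subsection{Proof of Proposition \ref{incl}}
(i) Take $\rho_j=2^j$ and $\eta_j=2^{-j}\varphi(2^j)$. Since $\eta_j\ge\int_{2^{j-1}}^{2^j}\varphi(r)r^{-2}\,dr$, this sequence is admissible. The weight in $\Gamma(\rho_j,\eta_j,\de)$ is at most $e^{\varphi(\rho_j)}\le e^{\varphi(|\xi|)}$.

(ii) Assume (\ref{oldG}). Since $\tcM(r)\ge r$, the data lie in $H^{3/2}\times H^{1/2}$. For every $\de>0$ there is $C_\de$ with $\cM(r)\le C_\de e^{\de r}$ for $r\ge1$. Hence
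\[
\frac{\eta|\xi|}{\cM(|\xi|/\rho_j)}\ge\frac{\eta}{C_\de}\,\rho_je^{-\de|\xi|/\rho_j}\qquad(|\xi|\ge\rho_j).
\]
Thus $\Gamma(\rho_j,\eta/C_\de,\de)$ is bounded, and it remains to pass to a subsequence with $\rho_{j+1}\ge2\rho_j$.

This applies to $B^{(m)}_\Delta$. For log convex sequences we have $\mM(r;\{\tM_k\})\ge r$. If $M_k/(kM_{k-1})\to\infty$, then for each $a>0$ there is $c_a>0$ with $M_k\ge c_aa^kk!$. So $\mM(r;\{M_k\})\le c_a^{-1}e^{r/a}$, and $\log\mM(r;\{M_k\})=o(r)$.

(iii) For $M_k=k!L_k$ we have $M_k/(kM_{k-1})=L_k/L_{k-1}\ge k$, so (ii) applies. It also applies to $\cB_\Delta(\{L_k\},\{L_k\})$, unless the nondecreasing sequence $L_k/(kL_{k-1})$ is bounded by some $a$. In that case $L_k\le a^kk!$, and
\[
\mM(r;\{L_k\})\ge\sum_{k\ge1}2^{-k}\frac{(r/a)^k}{k!}=e^{r/(2a)}-1 .
\]
Then (\ref{oldG}) with $j=1$ shows that the data belong to $\cQ$, with $\varphi(r)=r/(4a\rho_1)$. Now use (i).

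(iv) For $j\ge2$ with $r_j\ge1$, condition (\ref{GGcond}) gives $r_j\Gamma(r_j,1,\de)\le r_je^{r_j}e^{-jr_j}\le1$. Pass to a subsequence as in (ii).\qed

\subsection{Proof of Corollary \ref{gap}}
We may assume $\rho_1\ge1$ and $\rho_{j+1}\ge2\rho_j$, and we take $\eta_j=1$. For $|\xi|\ge R_j$ we have $\rho_je^{-\de_*|\xi|/\rho_j}\le1$. Therefore
\[
\Gamma(\rho_j,1,\de_*)\le e\int_{|\xi|\ge R_j}\cE(0,\xi)\,d\xi,
\]
and the first two assertions follow from Theorem \ref{main}. In the last case the integral is $O(R_j^{-2s})=O(1/\rho_j)$, and $\rho_j^{1/(2s)}\ge\de_*^{-1}\rho_j\log\rho_j$ for large $j$.\qed

\subsection{Proof of Corollary \ref{random}}
Thinning does not increase the energy, so we may work with the constant $\de_*$ of the original data. Choose an integer $i_0$ with $2^{i_0}\ge2/\de_*$, and put $\nu_i:=i+i_0$. The integer interval $[2^i,2^{i+1})$ contains $\lfloor2^i/\nu_i\rfloor$ disjoint strings of $\nu_i$ consecutive integers. On each string all the $\chi_k$ vanish with probability $2^{-\nu_i}$. These events are independent, and
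\[
\sum_i\lfloor2^i/\nu_i\rfloor\,2^{-\nu_i}=\infty,
\]
because the terms are asymptotic to $2^{-i_0}/i$. By the second Borel--Cantelli lemma, infinitely many of the events occur almost surely.

A deleted string beginning at $k\in[2^i,2^{i+1})$ produces a gap $[\rho,R)$ with $\rho=2^k$ and
\[
R/\rho=2^{\nu_i}\ge2^{i+1}/\de_*\ge\de_*^{-1}\log\rho .
\]
Hence Corollary \ref{gap} applies.\qed

\subsection{Proof of Proposition \ref{strict}}
The probability that $\lceil\frac54\log_2k\rceil$ consecutive blocks beginning with $D_k$ are all deleted is at most $k^{-5/4}$. Almost surely this happens for only finitely many $k$. Then, for every large $\rho$, the shell $\{\rho\le|\xi|\le\rho(\log\rho)^{3/2}\}$ contains a block that is kept. Fix $\theta'\in(\theta,1)$. For all large $\rho$ the thinned data satisfy
\begin{equation}\label{lower}
\int_{\rho\le|\xi|\le\rho(\log\rho)^{3/2}}\cE(0,\xi)\,d\xi\ge\exp\big(-\rho^{\theta'}\big).
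\end{equation}
This rules out (\ref{GGcond}). It also rules out $\cQ$, since it would force $\varphi(\rho)\le\rho^{\theta'}+O(1)$.

A log convex sequence satisfies $L_k\ge k!$, so
\[
\mM(r;\{k!L_k\})\le\sup_k\frac{r^k}{k!^2}\le e^{2\sqrt r}.
\]
Thus in cases (ii) and (iii) of Theorem \ref{known} we have $\cM(r)\le Ce^{2\sqrt r}$ and $\tcM(r)\ge1$ for $r\ge1$. By (\ref{lower}), for large $j$ the integral in (\ref{oldG}) is at least
\[
\exp\left(C^{-1}\eta\rho_j\,e^{-2(\log\rho_j)^{3/4}}-\rho_j^{\theta'}\right).
\]
This tends to infinity for every $\eta>0$ and every sequence $\rho_j\to\infty$.\qed

\end{document}
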